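\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ms}{\mathsf}
\newcommand{\row}[1]{\langle #1|}

\title{On a higher genus extension of the Kadomtsev-Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

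\begin{document}
\maketitle

\begin{abstract}
The elliptic extension of the lattice potential KP equation due to Jennings and Nijhoff is generalised to curves of arbitrary genus. Every compact Riemann surface of genus $\gamma$ gives rise to a closed lattice system with $\gamma+1$ fields, and for a very general surface this number is minimal within the construction. We give a Lax representation, solve the initial value problem in any number of lattice directions, and construct solitons from a Cauchy kernel on the curve. These solitons reproduce every nondegenerate solution on any finite set of sites. We also find that the curve belongs to the background solution and can be transformed out of the equations. In particular, the elliptic system is equivalent to a two-field system without moduli. An associated continuous system is derived for every curve.
\end{abstract}

\section{Introduction}

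As far as we are aware, the extensions of the KdV and KP equations that are built on the Cauchy kernel of a curve, and display its moduli as coefficients, have so far all been of genus one. The main examples are:
\begin{itemize}
\item The elliptic KdV system of Nijhoff and Puttock \cite{NP}, recently given a multiquartic form \cite{NZZ} and elliptic seed solutions \cite{NSZ}.
\item The elliptic KP system of Jennings and Nijhoff \cite{JN}, which extends the lattice potential KP (LPKP) equation \cite{NCWQ} and has a Lax representation, solitons and a continuous analogue.
\item The coupled KP system of Date, Jimbo and Miwa \cite{DJM}, a continuous system of Pfaffian type, studied by direct linearisation in \cite{FN}.
\end{itemize}
These should be distinguished from elliptic and finite genus \emph{solutions} of the ordinary lattice KP equations \cite{YN,CXZ,SF}, which involve sigma or theta functions. In the systems above the trivial solution already carries the curve, and the solitons are rational in exponentials whose parameters lie on it.

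We extend the system of \cite{JN} to curves of every genus. Let $T$ be the shift in a variable $\nu\in\Z$, and fix a difference operator with complex coefficients
\begin{equation}\label{vac}
\cL=T+c_0+c_1T^{-1}+\dots+c_bT^{-b},\qquad c_j(\nu+m)=c_j(\nu).
\end{equation}
We take $b\ge1$ unless stated otherwise, and call $\cL$ \emph{regular} if $c_b$ is nowhere zero. On sequences with $T^m\psi=K\psi$ it acts as an $m\times m$ matrix $\cL(K)$, which defines the curve
\begin{equation}\label{curve}
\Gamma:\quad F(k,K)=\det\bigl(k-\cL(K)\bigr)=0.
\end{equation}
The dependent variables are $u,v_0,\dots,v_{b-1}$, with $v_0$ nowhere zero. They are functions of $\nu$ and of $n_1,n_2,n_3$, the latter carrying distinct lattice parameters $p,q,r$. Unit shifts in $n_1,n_2,n_3$ are written $\wt u,\wh u,\dot u$, and $\ol u,\ul u$ mean $u(\nu+1),u(\nu-1)$. Put $P_{-1}=1$, and define $P_0$ and then $P_b,\dots,P_1$ successively by
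\begin{subequations}\label{P}
\begin{gather}
P_0=p+c_0+\ol u-\wt u,\label{P0}\\
\sum_{j=a}^{b}P_j(\nu)\,v_{j-a}(\nu-j)=\sum_{j=a}^{b}\wt v_{j-a}(\nu)\,c_j(\nu+j-a),\qquad a=b,\dots,1.\label{Pj}
\end{gather}
\end{subequations}
All other $P_j$ are zero. Define $Q_j$ and $R_j$ in the same way for the other two directions. The lattice system consists of the $b+1$ equations
\begin{equation}\label{sys}
\sum_{i=-1}^{b}\Bigl(\wh P_i(\nu)\,Q_{a-i}(\nu-i)-\wt Q_i(\nu)\,P_{a-i}(\nu-i)\Bigr)=0,\qquad a=0,\dots,b,
\end{equation}
imposed for each pair of directions. Its trivial solution is $u=0$, $v_j=\delta_{j0}$. It implies the LPKP equation with a source,
\begin{multline}\label{lpkp}
(p-\wt u)(q-r+\dot{\wt u}-\wh{\wt u})+(q-\wh u)(r-p+\wh{\wt u}-\dot{\wh u})+(r-\dot u)(p-q+\dot{\wh u}-\dot{\wt u})\\
=\wh P_1-\wt Q_1+\dot Q_1-\wh R_1+\wt R_1-\dot P_1 .
\end{multline}
The case $b=0$ gives the LPKP equation, and the case $b=1$ gives the system of \cite{JN}. Our results are the following.
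\begin{itemize}
\item Every curve of genus $\gamma$ occurs with a regular $\cL$ and $b=\gamma$. For a very general curve no smaller $b$ is possible (Theorem \ref{th:curves}).
\item The system is equivalent to a Lax representation. For regular $\cL$ it is consistent in any number of directions, and its initial value problem is solved by Casorati determinants (Theorem \ref{th:ivp}).
\item It has solitons whose parameters lie on $\Gamma$ (Theorem \ref{th:sol}). For regular $\cL$ they reproduce every nondegenerate solution on any finite set of sites (Theorem \ref{th:complete}).
\item Regular operators with the same $b$ give equivalent systems. In particular, both moduli of the elliptic system can be removed by a point transformation (Propositions \ref{pr:pot} and \ref{pr:ell}).
\end{itemize}
The second item, the completeness statement and the last item appear to be new even in genus one.

The tools are classical. Equations (\ref{sys}) are discrete zero-curvature equations of two-dimensional Toda type, and we use the two dressing operators of Ueno and Takasaki \cite{UT}. The passage from curves to periodic operators follows Krichever \cite{Kr} and van Moerbeke and Mumford \cite{MM}; what we add to it is the sharp value of $b$. The solitons are binary Darboux transforms \cite{MS}, Casorati solutions of Toda lattices are well known \cite{HIK}, and refactorisation of difference operators has been used as a dynamical system in \cite{Iz}.

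\section{Periodic Matrix Structure}

We identify $\sum a_jT^j$ with the $\Z\times\Z$ matrix that has $a_j(\nu)$ in position $(\nu,\nu+j)$. It acts on columns from the left and on rows from the right. Formal series in which $j$ is bounded below form a ring $\cR_+$, and those in which $j$ is bounded above form a ring $\cR_-$. A series whose extreme coefficient is nowhere zero is invertible.

Let $\cO_j$ be the set of operators $T^j+\dots+aT^{-bj}$ with $a$ nowhere zero. The kernel of such an operator has dimension $(b+1)j$. It restricts isomorphically to any $(b+1)j$ consecutive sites, in particular to
\[
I^j_\nu=\{\nu-bj,\dots,\nu+j-1\}.
\]
For a matrix $Y$ indexed by $\Z$ on one side, $Y[I]$ denotes its restriction to $I$.

\begin{lemma}\label{le:curve}
The curve $\Gamma$ is irreducible. On its compact normalisation, $K$ has degree $m$ and a single pole $\fp$, where $k=K^{1/m}+O(1)$. If $\cL$ is regular, the polar divisor of $k$ is $\fp+\fq$, where $\fq$ is effective of degree $b$ and has the same support as the zeros of $K$.
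\end{lemma}

\begin{proof}
Put $K=\lambda^m$. Then $\cL(K)$ is conjugate to $\lambda S+\sum_jc_j\lambda^{-j}S^{-j}$, with $S$ the cyclic permutation matrix and the $c_j$ diagonal. As $\lambda\to\infty$ the eigenvalues are $\zeta\lambda+O(1)$ with $\zeta^m=1$. They are permuted cyclically as $K$ circles infinity, which proves the first two claims. As $\lambda\to0$, the matrix multiplied by $\lambda^b$ tends to the invertible matrix $c_bS^{-b}$. Hence every branch of $k$ grows exactly like $|K|^{-b/m}$. Elsewhere $k$ is finite.
\end{proof}

So if $\cL$ is regular and $k$ is generic, there are $b+1$ distinct values of $K$. The corresponding Floquet solutions form a basis of $\ker(\cL-k)$, and the same holds for row solutions.

\begin{theorem}\label{th:curves}
(a) Every compact Riemann surface $\cX$ of genus $\gamma\ge1$ is the normalisation of the curve of a regular operator (\ref{vac}) with $b=\gamma$.

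(b) For $\gamma\ge2$, the surfaces of genus $\gamma$ that arise from regular operators with $b<\gamma$, of any period, lie in a countable union of proper subvarieties of the moduli space.
\end{theorem}

\begin{proof}
(a) Fix $\fp\in\cX$. Consider divisors $\fq=\fq_1+\dots+\fq_\gamma$ of distinct points, different from $\fp$, such that
\[
h^0(\fq)=1,\qquad h^0(\fp+\fq-\fq_i)=1\quad(1\le i\le\gamma).
\]
These form a nonempty Zariski open set, because $\fp$ is not a base point of the canonical system. By Jacobi inversion the classes $\fq-\gamma\fp$ fill a dense open subset of the Jacobian. Torsion points are dense, so we may choose $\fq$, an integer $a\geq1$ and a function $K$ with $\operatorname{div}K=a(\fq-\gamma\fp)$. Put $m=a\gamma$. By Riemann--Roch, $H^0(\fp+\fq)$ contains a nonconstant function $k$. The conditions on $\fq$ force $k$ to have a pole at each of the $\gamma+1$ points. Scale $K$ so that $K/k^m\to1$ at $\fp$.

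Extend $\fq_\nu$ with period $\gamma$. Starting from a divisor $E_0$ of degree $\gamma$, define $E_{\nu+1}=E_\nu+\fp-\fq_\nu$. Then $E_{\nu+m}=E_\nu-\operatorname{div}K$, so only finitely many classes occur, and for generic $E_0$ we have $h^0(E_\nu-\fp)=0$ for all $\nu$. Hence $H^0(E_\nu)$ is spanned by one function $\psi_\nu$. It attains the pole order allowed by $E_\nu$ at $\fp$, and also at $\fq_\nu$, since $E_\nu-\fq_\nu=E_{\nu+1}-\fp$. Normalise so that $\psi_{\nu+1}/(k\psi_\nu)\to1$ at $\fp$. Then $\psi_{\nu+m}=K\psi_\nu$.

The space $H^0(E_\nu+\fp+\fq)$ has dimension $\gamma+2$. It contains $\psi_{\nu+1},\dots,\psi_{\nu-\gamma}$, which have distinct orders at $\fp$ and so form a basis. It also contains $k\psi_\nu$. Therefore
\[
k\psi_\nu=\psi_{\nu+1}+\sum_{j=0}^{\gamma}c_j(\nu)\psi_{\nu-j}
\]
with $m$-periodic coefficients. At $\fq_\nu$ the left side has a higher pole order than any of $\psi_{\nu+1},\dots,\psi_{\nu-\gamma+1}$, so $c_\gamma(\nu)\ne0$. Finally, $(k,K)$ maps $\cX$ to $\Gamma$. The map is birational because $K$ has degree $m$ on both curves.

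(b) We use the standard dimension count for families of plane curves \cite{HM}, with the differential $\delta k\,dK/K$ familiar from \cite{KP}. Fix $m$ and $b$. The polynomials $F$ of regular operators with geometric genus $\gamma$ form a constructible set. Divide it into finitely many smooth pieces, over each of which the normalised curves form a smooth family and the zeros of $K$ have constant multiplicities.

Let $\delta F$ be a tangent vector to a piece. Lift it locally to a holomorphic vector field $\delta$ on the total space of the family. Differentiating $F(k,K)=0$ gives, on the fibre,
\[
\theta:=\delta k\,\frac{dK}{K}-\frac{\delta K}{K}\,dk=-\frac{\delta F}{\partial F/\partial k}\,\frac{dK}{K}.
\]
The second expression shows that $\theta$ does not depend on the lift. It also shows that $\theta\ne0$ when $\delta F\ne0$, since $\delta F$ has degree less than $m$ in $k$ and $F$ is irreducible. The first expression shows that $\theta$ is holomorphic where $K\ne0,\infty$.

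Near a zero or pole of $K$, take a local coordinate $z$ of which $K$ is a power, and a lift with $\delta z=0$. At a zero of $K$, the pole order of $\theta$ exceeds that of $k$ by at most one. At $\fp$ we have $k=z^{-1}+O(1)$, so $\theta$ has at most a simple pole. By Lemma \ref{le:curve}, the poles of $\theta$ are therefore bounded by a fixed effective divisor of degree at most $2b+1$. By Riemann--Roch, each piece has dimension at most $\gamma+2b$.

Replacing $\cL$ by $\alpha\cL+\beta$ and conjugating by $\alpha^\nu$ changes $(k,K)$ to $(\alpha k+\beta,\alpha^mK)$ and does not change the surface. The orbits of this action on the polynomials are two-dimensional, because $k$ has at least two finite critical values. So the image in moduli space has dimension at most $\gamma+2b-2$. For $b<\gamma$ this is less than $3\gamma-3$. There are countably many pairs $(m,b)$.
\end{proof}

\section{Lattice Structure and Discrete Lax Representation}

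Put $L_p=\sum_jP_jT^{-j}$, and define $L_q$ and $L_r$ likewise. Let
\[
W=1-uT^{-1}+\dots\in\cR_-,\qquad V=v_0+v_1T+\dots+v_{b-1}T^{b-1}+\dots\in\cR_+,
\]
where the further coefficients are arbitrary. The definitions (\ref{P}) say exactly that
\begin{equation}\label{L}
L_p=\bigl(\wt W(p+\cL)W^{-1}\bigr)_{\ge0}+\bigl(\wt V(p+\cL)V^{-1}\bigr)_{<0},
\end{equation}
where the subscripts select powers of $T$.

\begin{prop}\label{pr:lax}
The system (\ref{sys}) is equivalent to the compatibility conditions $\wh L_pL_q=\wt L_qL_p$, etc., of the Lax triplet
\[
\wt\Psi=L_p\Psi,\qquad\wh\Psi=L_q\Psi,\qquad\dot\Psi=L_r\Psi .
\]
It implies (\ref{lpkp}).
\end{prop}

\begin{proof}
By (\ref{L}), the product $\wh L_pL_q$ agrees with $\wh{\wt W}(p+\cL)(q+\cL)W^{-1}$ in the positive powers of $T$. It agrees with $\wh{\wt V}(p+\cL)(q+\cL)V^{-1}$ in the powers below $T^{-b}$. Both expressions are symmetric in the two directions. The remaining coefficients, those of $T^0,\dots,T^{-b}$, give (\ref{sys}).

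The equation with $a=0$ reads $\wh P_0Q_0-\wt Q_0P_0+\wh P_1-\wt Q_1+\ol Q_1-\ol P_1=0$. With $\alpha=c_0+\ol u$ we have
\begin{multline*}
\wh P_0Q_0-\wt Q_0P_0=(p-\wh{\wt u})(q-\wh u)-(q-\wh{\wt u})(p-\wt u)\\
+\wh\alpha(q-\wh u)-\wt\alpha(p-\wt u)+\alpha(p-q+\wh\alpha-\wt\alpha).
\end{multline*}
Sum cyclically over the three pairs of directions. The terms containing $\alpha$ cancel, as do the terms $\ol Q_1-\ol P_1$, and (\ref{lpkp}) remains.
\end{proof}

From now on we allow $d$ directions, with $n=(n_1,\dots,n_d)$, unit vectors $\be_i$, distinct parameters $p_i$ and Lax operators $L_i(n)$. Write
\[
|n|=\sum_in_i,\qquad D_n(z)=\prod_i(p_i+z)^{n_i},\qquad \fB=\{n:0\le n_i\le n_i^*\}.
\]
For a compatible family on the box $\fB$, let $\Lambda(n)$ be the product of the $L_i$ along any increasing path from $0$ to $n$. If $\cL$ is regular, then (\ref{Pj}) with $a=b$ shows that $L_i\in\cO_1$.

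\begin{prop}\label{pr:pot}
Let $\cL$ be regular.

(a) Every compatible family $L_i\in\cO_1$ on $\fB$ comes from a solution of (\ref{sys}). The values of $u$ and the $v_j$ at $n=0$ may be prescribed, with $v_0\neq0$. The solution is then unique, and is read off from
\begin{equation}\label{WV}
W(n)=\Lambda(n)W(0)D_n(\cL)^{-1},\qquad V(n)=\Lambda(n)V(0)D_n(\cL)^{-1}.
\end{equation}

(b) Let $\cL'$ be another regular operator with the same $b$, of any period, and let $p_i'$ be parameters for it. Then the two systems are related by an invertible affine point transformation which leaves the Lax operators unchanged.
\end{prop}

\begin{proof}
(a) The series (\ref{WV}) have the required form. They satisfy $L_p=\wt W(p+\cL)W^{-1}=\wt V(p+\cL)V^{-1}$, and hence (\ref{L}). For uniqueness, (\ref{P0}) determines $\wt u$, and (\ref{Pj}) is a triangular system for the $\wt v_j$ whose diagonal entries are values of $c_b$.

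(b) Let $Z_\pm$ be the expansion of $D_n(\cL)D'_n(\cL')^{-1}$ in $\cR_\pm$. Then $\wt Z_\pm(p'+\cL')=(p+\cL)Z_\pm$. So the substitution $W'=WZ_-$, $V'=VZ_+$ preserves (\ref{L}). It adds a known function of $(n,\nu)$ to $u$, and it multiplies $(v_0,\dots,v_{b-1})$ by a known invertible triangular matrix.
\end{proof}

\section{Degeneration and the Elliptic Case}

\subsection{Degeneration of the Curve}
If $b=0$, or if $c_1=\dots=c_b=0$, then $\Gamma$ is the rational curve $K=\prod_{\nu=1}^m(k-c_0(\nu))$. In this case $P_1=Q_1=R_1=0$, and (\ref{lpkp}) is the LPKP equation.

\subsection{The Elliptic System}
Take $b=1$ and $m=2$. Let $c_0$ alternate between $\kappa$ and $-\kappa$, and $c_1$ between $\alpha$ and $\beta$. Then (\ref{curve}) is the curve of \cite{JN},
\begin{equation}\label{ell}
k^2=K+3e+g/K,\qquad 3e=\kappa^2+\alpha+\beta,\quad g=\alpha\beta .
\end{equation}
We assume $g\ne0$. By Proposition \ref{pr:pot}(b) we may pass to $c_0=0$, $c_1=1$. With $v=v_0$, the system becomes
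\begin{subequations}\label{two}
\begin{gather}
\wh P_0Q_0+\wh P_1+\ol Q_1=\wt Q_0P_0+\wt Q_1+\ol P_1,\label{twoa}\\
\wh P_0Q_1+\wh P_1\ul Q_0=\wt Q_0P_1+\wt Q_1\ul P_0,\label{twob}
\end{gather}
\end{subequations}
where $P_0=p+\ol u-\wt u$ and $P_1=\wt v/\ul v$.

We write the fields of \cite{JN} in sans serif type. They depend on $n$ and on an integer $N$, and a superscript $-$ means $N\to N-1$. The closed system (1.1) of that paper is obtained by eliminating auxiliary fields from the following relations, imposed in each direction:
\begin{subequations}\label{JN}
\begin{gather}
p(\wt{\ms u}-\ms u)+\ms u\wt{\ms u}=\wt{\ms U}_{0,1}+\ms U_{1,0}+g\,\wt{\ms s}'\ms s,\label{J1}\\
\Bigl(p+\frac{\ms w}{\ms s}-\wt{\ms u}^-\Bigr)\frac{\wt{\ms w}}{\wt{\ms s}}-(p+\ms u)\frac{\ms w}{\ms s}+\wt{\ms U}^-_{1,0}+\ms U_{0,1}=\frac1{\wt{\ms s}\,(\ms s')^-}+3e,\label{J2}\\
(p-g\ms h)\,\wt{\ms s}'=(p-\wt{\ms u})\,\ms s'+\ms w'-\wt{\ms v}',\label{J3}\\
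(p+g\wt{\ms h})\,\ms s=(p+\ms u)\,\wt{\ms s}+\ms v-\wt{\ms w},\label{J4}\\
\ms w/\ms s=(\ms w'/\ms s')^-,\qquad \ms v/\ms s=(\ms v'/\ms s')^-.\label{J5}
\end{gather}
\end{subequations}
In the numbering of the arXiv version of \cite{JN}, relations (\ref{J1}), (\ref{J3}) and (\ref{J4}) are (3.3a--c), and (\ref{J5}) is part of (3.2g). Given (\ref{J1}), relation (\ref{J2}) is equivalent to (1.1d). Equations (1.1a--c) follow by taking differences between directions and summing cyclically.

\begin{prop}\label{pr:ell}
For $\ms s\ms s'\ne0$, the relations (\ref{JN}) are equivalent to the system (\ref{two}), together with a choice of two potentials $\omega,\eta$. The correspondence is
\begin{equation}\label{dict}
\begin{array}{c|cccc}
\nu&u&v&\omega&\eta\\ \hline
2N&\ms u&g^N\ms s'&\ms U_{0,1}-3eN&\ms v'/\ms s'\\
2N-1&\ms w/\ms s&-g^{N-1}/\ms s&\ms u^-\ms w/\ms s-\ms U^-_{1,0}-3e(N-1)&g\ms h
\end{array}
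\end{equation}
\end{prop}

\begin{proof}
Put $\theta_p=P_1-P_0u+p\wt u$ and $\sigma_p=P_0v/\wt v-p$. Direct substitution gives
\begin{align*}
\wh\theta_p+\ol\theta_q&=\wh P_0Q_0+\wh P_1+\ol Q_1-(p+q+\ol{\ol u}-\wh{\wt u})\,\ol u+(p+q)\wh{\wt u}-pq,\\
\wh\sigma_p+\ul\sigma_q&=\bigl(\ul v/\wh{\wt v}\bigr)\bigl(\wh P_0Q_1+\wh P_1\ul Q_0\bigr)-p-q .
\end{align*}
So (\ref{two}) says that the two left sides are symmetric in the two directions. These are precisely the conditions for the existence of $\omega$ and $\eta$ with
\begin{equation}\label{pots}
\theta_p=\wt\omega-\ol\omega,\qquad\sigma_p=\wt\eta-\ul\eta
\end{equation}
in every direction.

The substitution (\ref{dict}) is invertible, with (\ref{J5}) defining $\ms w'$ and $\ms v$. It gives
\[
P_1(2N)=-g\,\wt{\ms s}'\ms s,\qquad P_1(2N-1)=-1/\bigl(\wt{\ms s}\,(\ms s')^-\bigr).
\]
Since $\theta_p=P_1+p(\wt u-u)+u\wt u-u\ol u$, the first equation in (\ref{pots}) is (\ref{J1}) at $\nu=2N$ and (\ref{J2}) at $\nu=2N-1$. The second is (\ref{J3}) at $\nu=2N$ and (\ref{J4}) at $\nu=2N-1$.
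\end{proof}

At $\nu=2N$, equation (\ref{lpkp}) is now equation (1.1a) of \cite{JN}. The system (\ref{two}) contains neither $e$ nor $g$. The same removal can be seen directly in the closed system (1.1) of \cite{JN}: the fields $g^{1-N}(\ms s,\ms w)$, $g^N(\ms s',\ms w')$ and $\ms U_{1,0}+3eN$ satisfy it with $g=1$ and $e=0$. This transformation depends on $N$, so it does not descend to the $N$-independent reduction of \cite{NP}.

\section{Initial Value Problem}

Let $\cL$ be regular. Prescribe the fields arbitrarily, with $v_0\ne0$, on the $d$ planes
\[
\{(j\be_i,\nu):0\le j\le n_i^*,\ \nu\in\Z\}.
\]
These data determine the operators $\Lambda(j\be_i)\in\cO_j$, whose kernels increase with $j$. For each $i$ choose a sequence of functions of $\nu$ whose first $(b+1)j$ members span $\ker\Lambda(j\be_i)$. Let $\bff(n)$ be the matrix whose columns are the first $(b+1)n_i$ of these functions, for all $i$. We call the data, or a solution that has these data, \emph{nondegenerate} if
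\[
\Delta(n,\nu)=\det\bff(n)\bigl[I_\nu^{|n|}\bigr]\ne0\qquad\text{for all }n\in\fB,\ \nu\in\Z .
\]
Each of these conditions is the nonvanishing of a rational function of finitely many data. The function is not identically zero. Indeed, for the trivial solution $\bff(n)$ is a basis of $\ker D_n(\cL)$, because the $p_i$ are distinct. So generic data are nondegenerate.

\begin{theorem}\label{th:ivp}
Nondegenerate data extend to exactly one solution on $\fB\times\Z$ of the equations (\ref{sys}) for all pairs of directions. It is given by (\ref{WV}) with
\begin{equation}\label{cas}
(\Lambda(n)\psi)(\nu)=\frac{\det\,(\bff(n),\psi)\bigl[I_\nu^{|n|}\cup\{\nu+|n|\}\bigr]}{\Delta(n,\nu)} .
\end{equation}
\end{theorem}

\begin{proof}
The operator (\ref{cas}) has highest coefficient $1$ and lowest coefficient $\pm\Delta(n,\nu+1)/\Delta(n,\nu)$. It is therefore an element of $\cO_{|n|}$ that annihilates $\bff(n)$, and it is the only such element.

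Choose $L_i(n)=T+\dots$, containing the powers $T,\dots,T^{-b}$, so as to cancel the $b+2$ highest coefficients of $\Lambda(n+\be_i)-L_i(n)\Lambda(n)$. The remainder involves only $(b+1)|n|$ consecutive powers of $T$ and annihilates $\bff(n)$, so it is zero. Comparing lowest coefficients gives $L_i(n)\in\cO_1$. Both products around an elementary square, multiplied on the right by $\Lambda(n)$, equal $\Lambda(n+\be_i+\be_j)$. Hence the family is compatible. Proposition \ref{pr:pot}(a) now gives a solution, and the uniqueness in that proposition shows that it takes the prescribed values on the planes.

Conversely, take any solution with these data. Its operator $\Lambda(n)$ lies in $\cO_{|n|}$ and has each $\Lambda(n_i\be_i)$ as a right factor. It therefore annihilates $\bff(n)$ and equals (\ref{cas}).
\end{proof}

Since $d$ is arbitrary, the system is multidimensionally consistent. Its general solution depends on functions of two variables. It is thus a three-dimensional system in $(n_1,n_2,\nu)$, and the further directions are commuting flows.

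\section{Soliton Type Solutions}

In this section $\cL$ need not be regular. Let $\Pi_\nu$ be the projector onto the sites $\mu<\nu$, and let $\row\nu$ be the unit row at the site $\nu$. For points $(k,K)$ and $(k',K')$ of $\Gamma$ with $k\ne k'$, take a column $\psi$ and a row $\psi^*$ such that
\[
\cL\psi=k\psi,\quad\psi(\nu+m)=K\psi(\nu),\qquad\psi^*\cL=k'\psi^*,\quad\psi^*(\nu+m)=\psi^*(\nu)/K'.
\]
The commutator $[\Pi_\nu,\cL]$ has finitely many nonzero entries. The Cauchy kernel is
\begin{equation}\label{kernel}
\Omega(\nu)=\frac{\psi^*[\Pi_\nu,\cL]\psi}{k-k'}=\frac{K'}{K-K'}\sum_{\mu=\nu}^{\nu+m-1}\psi^*(\mu)\psi(\mu).
\end{equation}
The first expression gives $\ol\Omega-\Omega=\psi^*(\nu)\psi(\nu)$ and $\Omega(\nu+m)=(K/K')\Omega(\nu)$. These imply the second expression when $K\ne K'$.

For example, let $(\cL\psi)(2N)=\psi(2N+1)$ and $(\cL\psi)(2N+1)=\psi(2N+2)+\sum_{j\ge0}g_j\psi(2N-2j)$. Then $\Gamma$ is the hyperelliptic curve $k^2=K+\sum_jg_jK^{-j}$. Taking $\psi(0)=\psi^*(-1)=1$ gives $\Omega(0)=(k+k')/(K-K')$. On the curve (\ref{ell}) this is the kernel of \cite{JN}, with the sign of $k'$ reversed.

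Choose two finite families of points $(k_\alpha,K_\alpha)$ and $(k'_\beta,K'_\beta)$, with $k_\alpha\ne k'_\beta$ and with none of these values equal to any $-p_i$. Let $\bk,\bK,\bk',\bK'$ be the corresponding diagonal matrices. Let $\varphi$ be the matrix with columns $D_n(k_\alpha)\psi_\alpha$, and $\chi$ the matrix with rows $D_n(k'_\beta)^{-1}\psi^*_\beta$. Thus $\varphi(\nu)$ is a finite row and $\chi(\nu)$ a finite column. For constant matrices $A$ (square) and $C$, put
\[
M_{\beta\alpha}=\frac{D_n(k_\alpha)}{D_n(k'_\beta)}\,\Omega_{\beta\alpha}(\nu),\qquad\tau=\det(A+CM),\qquad X=(A+CM)^{-1}C .
\]
The choice $A=1$ gives the form used in \cite{JN}.

\begin{theorem}\label{th:sol}
If $\tau$ has no zeros, as is the case for generic $A$ and $C$, then
\begin{equation}\label{sol}
u=\varphi(\nu)X(\nu)\chi(\nu-1),\qquad v_j=\delta_{j0}+\varphi(\nu)X(\nu)\chi(\nu+j)
\end{equation}
solve (\ref{sys}), and $v_0=\ol\tau/\tau$.
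\end{theorem}

For the proof, introduce the $\Z\times\Z$ matrices
\[
S^-_\nu=1-\varphi X(\nu)\chi\Pi_\nu,\qquad S^+_\nu=S^-_\nu+\varphi X(\nu)\chi .
\]
Define $W\in\cR_-$ and $V\in\cR_+$ by $\row\nu W=\row\nu S^-_\nu$ and $\row\nu V=\row\nu S^+_\nu$. Their first coefficients are the fields (\ref{sol}).

Two values of $M$ and the corresponding values of $X$ are related by
\begin{equation}\label{res}
X-X'=X'(M'-M)X .
\end{equation}
Since $\ol M-M=\chi(\nu)\varphi(\nu)$, we obtain $v_0=\ol\tau/\tau$. With the column $z_\nu=\varphi X(\nu+1)\chi(\nu)$, we also obtain $\varphi X(\nu+1)=(1-z_\nu\row\nu)\varphi X(\nu)$. It follows that
\[
S^\pm_{\nu+1}=(1-z_\nu\row\nu)S^\pm_\nu,\qquad1-z_\nu(\nu)=1/v_0(\nu).
\]
Iterating the first identity gives
\begin{equation}\label{rows}
\row\mu S^-_\nu=
\begin{cases}
\row\mu W+\sum_{\nu\le\lambda<\mu}z_\lambda(\mu)\row\lambda W,&\mu\ge\nu,\\[2pt]
\row\mu W-\sum_{\mu\le\lambda<\nu}z_\lambda(\mu)\row\lambda W,&\mu<\nu .
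\end{cases}
\end{equation}
The same formula, with the same coefficients, holds for $S^+_\nu$ and $V$.

\begin{lemma}\label{le:dress}
Let $D$ be a polynomial of degree $j$ with $D(\bk')$ invertible. Mark by a superscript $D$ the objects obtained on replacing $\varphi,\chi$ by $\varphi D(\bk)$, $D(\bk')^{-1}\chi$. If $\tau$ and $\tau^D$ have no zeros, there is an operator $\Lambda$, containing only the powers $T^{-bj},\dots,T^j$, such that
\[
\Lambda W=W^DD(\cL),\qquad\Lambda V=V^DD(\cL).
\]
\end{lemma}

\begin{proof}
By definition $M\bk-\bk'M=\chi[\Pi_\nu,\cL]\varphi$. Induction gives the same identity for all powers of $\bk$, $\bk'$ and $\cL$. Hence
\begin{equation}\label{MD}
M^D-M=\chi^D[\Pi_\nu,D(\cL)]\varphi .
\end{equation}
The nonzero columns of this commutator lie in $I^j_\nu$. Put
\[
y=\varphi^D(\nu)X^D(\nu),\qquad\ell=\row\nu D(\cL)-y\,\chi^D[\Pi_\nu,D(\cL)] .
\]
The row $\ell$ is supported in $[\nu-bj,\nu+j]$. By (\ref{MD}) and (\ref{res}),
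\[
\ell\varphi X(\nu)=\varphi^D(\nu)\bigl(X-X^D(M^D-M)X\bigr)=y .
\]
Using $\chi^DD(\cL)=\chi$, we therefore find
\begin{align*}
\row\nu W^DD(\cL)&=\ell-y\chi\Pi_\nu=\ell S^-_\nu,\\
\row\nu V^DD(\cL)&=\ell+y\chi(1-\Pi_\nu)=\ell S^+_\nu .
\end{align*}
By (\ref{rows}), these are one and the same combination of the rows $\nu-bj,\dots,\nu+j$ of $W$ and of $V$, respectively. The coefficients of this combination form row $\nu$ of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sol}]
Apply Lemma \ref{le:dress} with $D(z)=p+z$, so that the superscript $D$ is the shift in $n_1$. It gives $\wt W(p+\cL)W^{-1}=\wt V(p+\cL)V^{-1}$, so both sides equal the operator $L_p$ in (\ref{L}). The same holds in each direction. Then $\wh L_pL_q=\wh{\wt W}(p+\cL)(q+\cL)W^{-1}$ is symmetric, and Proposition \ref{pr:lax} applies.
\end{proof}

Row $\nu$ of Lemma \ref{le:dress} uses only the nonvanishing of $\tau^D(\nu)$ and of $\tau$ on $[\nu-bj,\nu+j]$. So the results hold locally away from the zeros of $\tau$, and we call (\ref{sol}) a soliton solution in that case too.

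For $b=1$ and a generic regular operator of period $m$, the curve is hyperelliptic of genus $m-1$. By Propositions \ref{pr:pot} and \ref{pr:ell}, the system of \cite{JN} with fixed $e$ and $g$ therefore has solitons attached to curves of every genus.

\section{Completeness and Dimensional Reduction}

In this section $\cL$ is regular.

\subsection{Completeness of the Solitons}

\begin{theorem}\label{th:complete}
Take any nondegenerate solution on $\fB\times\Z$ and any finite subset of $\fB\times\Z$. There is a soliton solution (\ref{sol}) on $\Gamma$ which is nonsingular on this subset and takes the same values there.
\end{theorem}

We first relate $\tau$ to Casorati determinants. Here $\varphi,\chi,X,W,V$ are taken at $n=0$.

Suppose that $D$ divides $D_{n^*}$ and that $D(\cL)x$ is finitely supported. Define
\[
\chi x=D(\bk')^{-1}\chi\,\bigl(D(\cL)x\bigr).
\]
This does not depend on $D$, and for finitely supported $x$ it is the ordinary product. If $\xi\in\ker D(\cL)$, it gives a meaning to $\chi\Pi_\nu\xi$, and hence to $S^-_\nu\xi$ and $W\xi$. We have $\chi\Pi_{\nu+1}\xi-\chi\Pi_\nu\xi=\chi(\nu)\xi(\nu)$, so (\ref{rows}) remains valid when applied to $\xi$. Moreover,
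\begin{equation}\label{tail}
\chi^D[\Pi_\nu,D(\cL)]\xi=-\chi\Pi_\nu\xi .
\end{equation}
Let $\Xi(n)$ be the matrix $\bff(n)$ of the trivial solution. Its columns form a basis of $\ker D_n(\cL)$.

\begin{lemma}\label{le:tau}
Let $D=D_n$, $j=|n|$ and $I=I^j_\nu$, and suppose that $\tau(0,\cdot)\neq0$ on $[\nu-bj,\nu+j]$. Then
\begin{equation}\label{tau}
\tau(n,\nu)=\tau(0,\nu-bj)\,\frac{\det\,(W\Xi(n))[I]}{\det\Xi(n)[I]} .
\end{equation}
If this is nonzero, row $\nu$ of the operator $\Lambda$ of Lemma \ref{le:dress} annihilates $W\Xi(n)$.
\end{lemma}

\begin{proof}
Write $\Xi=\Xi(n)$. The matrices $\varphi$ and $\Xi\,\Xi[I]^{-1}\varphi[I]$ agree on $I$. So (\ref{MD}) and (\ref{tail}) give $M^D-M=-(\chi\Pi_\nu\Xi)\,\Xi[I]^{-1}\varphi[I]$. Hence
\[
\frac{\tau(n,\nu)}{\tau(0,\nu)}=\det\bigl(1-\Xi[I]^{-1}\varphi[I]X(\nu)\chi\Pi_\nu\Xi\bigr)=\frac{\det\,(S^-_\nu\Xi)[I]}{\det\Xi[I]} .
\]
By (\ref{rows}), $(S^-_\nu\Xi)[I]$ is obtained from $(W\Xi)[I]$ by a matrix made of two triangular diagonal blocks. Its determinant is
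\[
\prod_{\nu-bj\le\mu<\nu}v_0(\mu)^{-1}=\tau(0,\nu-bj)/\tau(0,\nu).
\]
This proves (\ref{tau}). Finally, $\row\nu\Lambda W\Xi=\ell S^-_\nu\Xi=\ell\Xi-y\chi\Pi_\nu\Xi$, which vanishes by (\ref{tail}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complete}]
Let $J=[\nu_0,\nu_1]$ contain $[\nu-b|n^*|-1,\ \nu+|n^*|+b]$ for every $\nu$ occurring in the subset. Put $\Xi=\Xi(n^*)$. Let $\bff=\bff(n^*)$ belong to the given solution, with its columns in the same order as those of $\Xi$. Let $W_J$ and $V_J$ be the $J\times J$ blocks of $1-uT^{-1}$ and $\sum_{j<b}v_jT^j$, formed from the given solution at $n=0$.

\emph{Choice of the points.} Take all $b+1$ Floquet solutions for each of $j$ generic values of $k$. They form a basis of the kernel of an operator in $\cO_j$. So for large $j$ the rows of $\varphi[J]$ are linearly independent. In the same way, we can make the columns of $\chi[J']$ independent for any given finite interval $J'$.

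Choose $J'$ to contain the support of $D_{n^*}(\cL)x$ for every $x=x_0+\Pi_{\nu_0}\xi$ with $x_0$ supported in $J$ and $\xi\in\ker D_{n^*}(\cL)$. If $\chi x=0$, then $D_{n^*}(\cL)x=0$. Since $x$ vanishes for large $\nu$, this forces $x=0$, and so $x_0=0$ and $\xi=0$. Thus the columns of $\chi[J]$ and $\chi\Pi_{\nu_0}\Xi$, taken together, are independent.

\emph{Choice of $A$ and $C$.} By these independence properties there is a matrix $C$ with
\begin{equation}\label{choice}
1+\varphi[J]\,C\,\chi[J]=W_J^{-1}V_J,\qquad\Xi[J]-\varphi[J]\,C\,\chi\Pi_{\nu_0}\Xi=W_J^{-1}\bff[J].
\end{equation}
Put $A=1-CM(0,\nu_0)$, so that $X(\nu_0)=C$. For $\nu_0\le\nu\le\nu_1+1$ we have
\[
\tau(0,\nu)=\det\Bigl(1+C\sum_{\nu_0\le\mu<\nu}\chi(\mu)\varphi(\mu)\Bigr).
\]
This is a leading principal minor of $W_J^{-1}V_J$, so it is nonzero.

\emph{Agreement at $n=0$.} By (\ref{rows}) with $\nu=\nu_0$, the rows in $J$ of $S^-_{\nu_0}$ and $S^+_{\nu_0}$ are obtained from those of $W$ and $V$ by one unit lower triangular matrix $G$. The $J\times J$ blocks of $S^-_{\nu_0}$ and $S^+_{\nu_0}$ are $1$ and $W_J^{-1}V_J$. By uniqueness of the triangular factorisation, $G=W_J^{-1}$, and the $J\times J$ blocks of $W$ and $V$ are $W_J$ and $V_J$. The second equation in (\ref{choice}) reads $(S^-_{\nu_0}\Xi)[J]=G\bff[J]$. It therefore gives $W\Xi=\bff$ on $J$.

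\emph{Agreement at other $n$.} Let $(n,\nu)$ be in the subset. By (\ref{tau}) and nondegeneracy, $\tau(n,\nu)\ne0$. Row $\nu$ of the operator $\Lambda$ of Lemma \ref{le:dress} has highest coefficient $1$ and annihilates $\bff(n)$. It therefore equals row $\nu$ of (\ref{cas}). So the soliton and the given solution both satisfy row $\nu$ of
\[
W(n)D_n(\cL)=\Lambda(n)W(0),\qquad V(n)D_n(\cL)=\Lambda(n)V(0),
\]
with right sides that agree in the columns belonging to $J$. Column $\nu+|n|-1$ of the first equation determines $u(n,\nu)$. The $b$ columns of the second that start at $\nu-b|n|$ determine $v_0,\dots,v_{b-1}$ at $(n,\nu)$.
\end{proof}

\begin{cor}\label{co:rel}
A polynomial relation between the values of the fields at finitely many sites of $\fB\times\Z$ which holds for all solitons on $\Gamma$ holds for all nondegenerate solutions. The set of such relations between the coefficients of the Lax operators is the same for all regular $\cL$ with a given $b$.
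\end{cor}

\begin{proof}
The first claim is immediate from Theorem \ref{th:complete}. For the second, take a generic soliton for another operator $\cL'$. It is nondegenerate by Lemma \ref{le:tau}. By Proposition \ref{pr:pot}(b), its Lax operators are those of a nondegenerate solution for $\cL$, so they satisfy the relations for $\cL$. By continuity, so do those of all solitons for $\cL'$. The argument is symmetric in $\cL$ and $\cL'$.
\end{proof}

So the closed system (\ref{sys}) loses no information, and no further local equation between the Lax coefficients could detect the curve.

\subsection{Dimensional Reduction}
Take $A=1$ and $\bK C=C\bK'$, with $\tau$ nowhere zero. Then $M(\nu+m)=\bK'^{-1}M\bK$ and $X(\nu+m)=\bK^{-1}X\bK'$, so the fields (\ref{sol}) have period $m$. Under this periodicity, (\ref{sys}) is a two-dimensional lattice system with $m\times m$ Lax matrices $L_p(K)$.

In this case $W$ commutes with $T^m$. By Lemma \ref{le:tau} it maps $\ker(p+\cL)$ isomorphically onto $\ker L_p$. The Floquet multipliers of $L_p$ are therefore the roots $K$ of $F(-p,K)=0$. The curve thus becomes visible after reduction, just as (\ref{ell}) appears in the determinant of the Lax matrix of the elliptic KdV system \cite{NZZ}.

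\section{Associated Continuous Systems}

Let the same fields now depend on $\nu$ and on $x,y,t$. Write
\[
\mathcal Y=\partial_y-\partial_x^2,\qquad\mathcal T=\partial_t-\tfrac32\partial_x\partial_y+\tfrac12\partial_x^3 .
\]
The continuous Lax triplet is $\Psi_x=H_1\Psi$, $\mathcal Y\Psi=H_2\Psi$, $\mathcal T\Psi=H_3\Psi$, where
\begin{equation}\label{H}
\begin{aligned}
H_1&=T+c_0+\ol u-u+(V\cL V^{-1})_{<0},\\
H_2&=2u_x-2(V_x\cL V^{-1})_{<0},\\
H_3&=\tfrac32\mathcal Yu-\tfrac32\bigl((\mathcal YV)\cL V^{-1}\bigr)_{<0}.
\end{aligned}
\end{equation}
These operators involve only $u,v_0,\dots,v_{b-1}$. Cross-differentiation gives the closed system
\begin{subequations}\label{cont}
\begin{gather}
\mathcal YH_1-2H_{1,x}H_1-H_{2,x}+[H_1,H_2]=0,\\
\mathcal TH_1-\tfrac32H_{1,x}H_2-\tfrac32(\mathcal YH_1)H_1-H_{3,x}+[H_1,H_3]=0,\\
\mathcal TH_2-\mathcal YH_3-\tfrac32H_{2,x}H_2+\bigl(2H_{3,x}-\tfrac32\mathcal YH_2\bigr)H_1+[H_2,H_3]=0,\label{contc}
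\end{gather}
\end{subequations}
in which the derivatives act on coefficients.

Let $h_2$ and $h_3$ be the coefficients of $T^{-1}$ in $H_2$ and $H_3$. The coefficient of $T^0$ in (\ref{contc}) is the potential KP equation with a source,
\begin{equation}\label{pkp}
\bigl(u_t-\tfrac14u_{xxx}-\tfrac32u_x^2\bigr)_x-\tfrac34u_{yy}=\tfrac34\mathcal Yh_2-h_{3,x}.
\end{equation}
For $b=1$, $c_0=0$, $c_1=1$, the substitution (\ref{dict}) gives $h_2=2g\,\ms s'_x\ms s$ and $h_3=\tfrac32g(\mathcal Y\ms s')\ms s$ at $\nu=2N$. The right side of (\ref{pkp}) is then
\[
\tfrac32g\bigl(\ms s'_x\ms s_y-\ms s'_y\ms s_x-(\ms s_x\ms s'_x)_x\bigr),
\]
which reproduces equation (1.6a) of \cite{JN}.

\begin{prop}
With $D_n(k)$ replaced by $\exp(kx+k^2y+k^3t)$, the fields (\ref{sol}) solve (\ref{cont}) away from the zeros of $\tau$.
\end{prop}

\begin{proof}
Put $(x_1,x_2,x_3)=(x,y,t)$ and define the commuting operations $\nabla_jY=\partial_{x_j}Y+Y\cL^j$. Apply Lemma \ref{le:dress} with $D=1+\varepsilon z^j$ and differentiate at $\varepsilon=0$. This gives $\nabla_jW=B_jW$ and $\nabla_jV=B_jV$, with the same finite operator $B_j$ in both. It follows that any polynomial in the $\nabla_j$ acts on $W$ and on $V$ as left multiplication by one finite operator. Now
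\begin{align*}
(\nabla_2-\nabla_1^2)Y&=\mathcal YY-2Y_x\cL,\\
\bigl(\nabla_3-\tfrac32\nabla_1\nabla_2+\tfrac12\nabla_1^3\bigr)Y&=\mathcal TY-\tfrac32(\mathcal YY)\cL .
\end{align*}
Read off the nonnegative powers of $T$ from $Y=W$, and the negative powers from $Y=V$. This identifies the operators belonging to $\nabla_1$ and to these two polynomials with (\ref{H}). So $W$ satisfies the Lax triplet with $\nabla_j$ in place of $\partial_{x_j}$. Cross-differentiation shows that each left side in (\ref{cont}) annihilates $W$, and $W$ is invertible.
\end{proof}

\section{Conclusion}

The LPKP equation and the elliptic system of \cite{JN} are the members $b=0$ and $b=1$ of a sequence of lattice systems, whose member $b=\gamma$ accommodates every curve of genus $\gamma$. For each member we have obtained a Lax representation, the solution of the initial value problem, a complete family of solitons and a continuous analogue. The equations remember only the integer $b$. The curve is the spectral curve of the background, and it reappears as an invariant under periodic reduction.

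Some questions remain. The minimality in Theorem \ref{th:curves} concerns regular operators of the form (\ref{vac}), and the proof gives no bound on the period in terms of the genus. We have also not settled the relation with the system of \cite{DJM}, which was raised in \cite{JN}. We note only that the involution $K'\to g/K'$ turns the kernel $(1-g/KK')/(k+k')$ of \cite{JN} into $K^{-1}$ times the kernel $(K-K')/(k+k')$ of \cite{FN}. This suggests that the two systems differ mainly in the choice of flows and in the skew-symmetry of the measure.

\begin{thebibliography}{99}
\bibitem{NP} F W Nijhoff and S E Puttock, On a two-parameter extension of the lattice KdV system associated with an elliptic curve, \emph{J. Nonlinear Math. Phys.} \textbf{10} Suppl.~1 (2003) 107; arXiv:nlin/0212041.
\bibitem{NZZ} F W Nijhoff, C Zhang and D-J Zhang, The elliptic lattice KdV system revisited, arXiv:2502.12332.
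\bibitem{NSZ} F W Nijhoff, Y-Y Sun and D-J Zhang, Elliptic seed and soliton solutions of the discrete and continuous elliptic KdV systems, arXiv:2612.12792.
\bibitem{JN} P Jennings and F W Nijhoff, On an elliptic extension of the Kadomtsev-Petviashvili equation, \emph{J. Phys. A} \textbf{47} (2014) 055205; arXiv:1308.1035.
\bibitem{NCWQ} F W Nijhoff, H W Capel, G L Wiersma and G R W Quispel, B\"acklund transformations and three-dimensional lattice equations, \emph{Phys. Lett. A} \textbf{105} (1984) 267.
\bibitem{DJM} E Date, M Jimbo and T Miwa, Method for generating discrete soliton equations V, \emph{J. Phys. Soc. Japan} \textbf{52} (1983) 766.
\bibitem{FN} W Fu and F W Nijhoff, On a coupled Kadomtsev--Petviashvili system associated with an elliptic curve, arXiv:2202.07588.
\bibitem{YN} S Yoo-Kong and F W Nijhoff, Elliptic $(N,N')$-soliton solutions of the lattice KP equation, arXiv:1111.5366.
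\bibitem{CXZ} C Cao, X Xu and D-J Zhang, On the lattice potential KP equation, arXiv:2007.04721.
\bibitem{SF} C Shi and B-F Feng, Elliptic analogues of KP and BKP hierarchies and their tau functions, arXiv:2611.26354.
\bibitem{UT} K Ueno and K Takasaki, Toda lattice hierarchy, \emph{Adv. Stud. Pure Math.} \textbf{4} (1984) 1.
\bibitem{Kr} I M Krichever, Algebraic curves and non-linear difference equations, \emph{Russian Math. Surveys} \textbf{33}:4 (1978) 255.
\bibitem{MM} P van Moerbeke and D Mumford, The spectrum of difference operators and algebraic curves, \emph{Acta Math.} \textbf{143} (1979) 93.
\bibitem{MS} V B Matveev and M A Salle, \emph{Darboux Transformations and Solitons}, Springer, 1991.
\bibitem{HIK} R Hirota, M Ito and F Kako, Two-dimensional Toda lattice equations, \emph{Prog. Theor. Phys. Suppl.} \textbf{94} (1988) 42.
\bibitem{Iz} A Izosimov, Pentagram maps and refactorization in Poisson-Lie groups, \emph{Adv. Math.} \textbf{404} (2022) 108476.
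\bibitem{HM} J Harris and I Morrison, \emph{Moduli of Curves}, Springer, 1998.
\bibitem{KP} I M Krichever and D H Phong, On the integrable geometry of soliton equations and $N=2$ supersymmetric gauge theories, \emph{J. Differential Geom.} \textbf{45} (1997) 349.
\end{thebibliography}

\end{document}
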